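\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\MM}{{\cal M}}
\newcommand{\RR}{{\cal R}}
\newcommand{\BR}{{\mathbb R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Riesz decomposition of $p$-superharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
{\bf Abstract}
\end{center}
{\small
Let $1<p<n$. By the Riesz decomposition theorem, two superharmonic functions with the same Riesz measure differ by a locally bounded function. We consider the same question for the $p$-Laplacian. The recent uniqueness theorems of De Filippis, Kuusi and Mingione and of Hara cover the case where the boundary values also coincide. We show that the local statement is true for every $p\ge2$ if $n\le 9$, and that for every $p\ne2$ it is false in high dimensions. For signed measures we find the exact range up to its endpoints: the statement holds if $p>2-2/n$ and $(n-2)(p-2)<p(p-1)$, and it fails if either inequality is strictly reversed.}

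\section{Introduction}

Fix $n\ge2$, $1<p<n$ and a bounded open set $\Omega\subset\BR^n$. We write $A(\xi)=|\xi|^{p-2}\xi$ and $\Delta_pu=\dv A(\nabla u)$. If $u$ is $p$-superharmonic in $\Omega$, then $-\Delta_pu$ is a nonnegative Radon measure, called the Riesz measure of $u$ (see \cite{HKM,KM1}). Conversely, every element $\mu$ of the space $\MM_b(\Omega)$ of finite signed Radon measures has a potential $u_\mu$, namely the renormalized solution of
\begin{equation}
\label{eq1.1}
-\Delta_pu=\mu\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega.
\end{equation}
Its existence is due to Dal Maso, Murat, Orsina and Prignet \cite{DMOP}. Its uniqueness was proved only recently, by De Filippis, Kuusi and Mingione \cite{DKM} (for $p>2$, Lipschitz domains and more general operators) and by Hara \cite{Ha}.

If $p=2$, a superharmonic function $u$ with finite Riesz measure $\mu$ has the form
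\begin{equation}
\label{eq1.2}
u=u_\mu+h
\end{equation}
with $h$ harmonic. Thus the measure determines $u$ locally up to a bounded term. For $p\neq2$ the remainder $h$ is in general not $p$-harmonic, but one can still ask whether it is locally bounded. More generally, if two signed measures $\mu,\nu$ agree on an open set $D\subset\Omega$, is $u_\mu-u_\nu$ locally bounded in $D$?

Kichenassamy and V\'eron \cite{KV}, refining a theorem of Serrin \cite{Se}, proved that $h$ is bounded near an isolated pole. For a general nonnegative measure, the Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM2} compare two solutions only up to a multiplicative constant. Boundedness of the difference is the additional hypothesis under which uniqueness for (\ref{eq1.1}) was obtained in \cite[Theorem 10.6]{DMOP}. The theorems of \cite{DKM,Ha} dispense with this hypothesis, but they concern solutions with the same boundary values. The obstacle to localizing them is that the poles may meet every surface surrounding a given point, so there is no boundary on which to start a comparison. To our knowledge, the local question has remained open.

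The answer turns out to depend on the dimension. We prove that it is affirmative for all signed measures if
\begin{equation}
\label{A}
p>2-\frac2n\quad\mbox{and}\quad (n-2)(p-2)<p(p-1),
\end{equation}
and negative if one of these inequalities is strictly reversed. For $p$-superharmonic functions it is also affirmative if
\begin{equation}
\label{B}
p>2\quad\mbox{and}\quad (n-1-p)(p-2)<p(p-1).
\end{equation}
In particular, the remainder in (\ref{eq1.2}) is locally bounded for every $p\ge2$ when $n\le9$. On the other hand, it can be locally unbounded if $p<2-2/n$, or if
\begin{equation}
\label{C}
p>2,\qquad n-2>(p-1)^2,\qquad
\frac{n-2}{p-1}>\frac{p}{p-2}+\frac{2(n+p-3)}{n-2-(p-1)^2}.
\end{equation}
For each $p\ne2$ one of the last two conditions holds for all large $n$.

We do not decide the cases of equality in (\ref{A}), nor, for nonnegative measures, the range between (\ref{B}) and (\ref{C}). The least dimension in which boundedness fails for some $p>2$ is exactly $8$ for signed measures. For nonnegative measures it lies between $10$ and $14$, because (\ref{C}) holds for $n=14$, $p=5/2$.

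\section{Main results}

We write $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $\|\mu\|=|\mu|(\Omega)$. The ball of radius $\rho$ centered at the origin is $B_\rho$, its boundary is $S_\rho$, and $\sigma$ is the surface measure. Put
\[
\Psi(a,b)=(a+b)^{p-2}b^2,\qquad
{\cal B}(\xi,\zeta)=\tfrac1p|\xi+\zeta|^p-\tfrac1p|\xi|^p-A(\xi)\cdot\zeta
\]
for $a,b\ge0$ and $\xi,\zeta\in\BR^n$, with $\Psi(0,0)=0$. The function $\Psi$ is increasing in $b$. It is standard that $F=A(\xi+\zeta)-A(\xi)$ satisfies
\begin{equation}
\label{eq2.1}
F\cdot\zeta\simeq|F||\zeta|\simeq{\cal B}(\xi,\zeta)\simeq\Psi(|\xi|,|\zeta|)
\end{equation}
with constants depending only on $p$. Moreover,
\begin{equation}
\label{eq2.2}
\Psi(a,b)\simeq a^{p-2}b^2+b^p\ \mbox{ if }p\ge2,\qquad
\Psi(a,b)\le\min\{a^{p-2}b^2,b^p\}\ \mbox{ if }p\le2.
\end{equation}

We first collect what we need about problem (\ref{eq1.1}). Each $\mu\in\MM_b(\Omega)$ splits as $\mu_d+\mu_c^+-\mu_c^-$, where $\mu_d$ is diffuse, that is, vanishes on sets of zero $p$-capacity, and $\mu_c^\pm\ge0$ are mutually singular and carried by such a set. By \cite{BGO}, $\mu_d=f-\dv g$ for some $f\in L^1(\Omega)$ and $g\in L^{p'}(\Omega;\BR^n)$.

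\begin{definition}
(\cite[Definition 2.29]{DMOP}.) An a.e.\ finite function $u$ is a renormalized solution of (\ref{eq1.1}) if $T_k(u)\in W^{1,p}_0(\Omega)$ for all $k>0$, $|\nabla u|^{p-1}\in L^q(\Omega)$ for all $q<n/(n-1)$, and
\[
-\Delta_pT_k(u)=\mathbf 1_{\{|u|<k\}}\mu_d+\lambda_k^+-\lambda_k^-,\qquad k>0,
\]
where $\lambda_k^\pm\ge0$ are diffuse measures carried by $\{u=\pm k\}$ which converge narrowly to $\mu_c^\pm$ as $k\to\infty$. Here $u$ is identified with its quasicontinuous version, which is finite quasi-everywhere.
\end{definition}

\begin{theorem}
\label{th2.1}
Let $\mu=f-\dv g+\mu_c^+-\mu_c^-\in\MM_b(\Omega)$ be decomposed as above.
\begin{enumerate}[\rm(i)]
\item Problem {\rm(\ref{eq1.1})} has exactly one renormalized solution $u_\mu$. If $\mu\in W^{-1,p'}(\Omega)$, it is the weak solution in $W^{1,p}_0(\Omega)$.
\item Let $\mu_j=f_j-\dv g_j+\lambda_j^\oplus-\lambda_j^\ominus$, where $f_j\to f$ weakly in $L^1$, $g_j\to g$ in $L^{p'}$, $\dv g_j$ is bounded in $\MM_b(\Omega)$, and $\lambda_j^\oplus,\lambda_j^\ominus\ge0$ converge narrowly to $\mu_c^+,\mu_c^-$. Then $u_{\mu_j}\to u_\mu$ a.e.\ along a subsequence.
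\end{enumerate}
\end{theorem}
\begin{proof}
Combine \cite[Theorems 3.1 and 3.4]{DMOP} with \cite[Theorem 1]{Ha}.
\end{proof}

\begin{proposition}
\label{prop2.2}
Let $\mu,\nu\in\MM_b(\Omega)$. The convergences below hold a.e.\ along a subsequence.
\begin{enumerate}[\rm(i)]
\item If $\|\mu_j-\mu\|\to0$, or if $\mu$ has compact support and $\mu_j$ are its mollifications, then $u_{\mu_j}\to u_\mu$.
\item If $\mu_k=-\Delta_pT_k(u_\mu)$ and $f_0\in L^1(\Omega)$, then $u_{\mu_k+f_0}\to u_{\mu+f_0}$.
\item If $\mu\le\nu$, then $u_\mu\le u_\nu$ a.e.
\end{enumerate}
\end{proposition}
\begin{proof}
We apply Theorem \ref{th2.1}(ii). If $\|\mu_j-\mu\|\to0$, take $\lambda_j^\oplus=\mu_c^++(\mu_j-\mu)^+$ and $\lambda_j^\ominus=\mu_c^-+(\mu_j-\mu)^-$. If $\mu$ has compact support, multiplication of $\mu_d=f-\dv g$ by a cutoff function shows that $f$ and $g$ can be chosen with compact support, and we mollify each of $f,g,\mu_c^\pm$. For (ii), take $\lambda_k^\oplus=\lambda_k^++\mathbf 1_{\{|u_\mu|\ge k\}}\mu_d^-$ and $\lambda_k^\ominus=\lambda_k^-+\mathbf 1_{\{|u_\mu|\ge k\}}\mu_d^+$. Part (iii) follows from (i) and the comparison principle for weak solutions.
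\end{proof}

\begin{proposition}
\label{prop2.3}
\begin{enumerate}[\rm(i)]
\item If $0\le\mu\in\MM_b(\Omega)$, then $u_\mu$ has a nonnegative $p$-superharmonic version with Riesz measure $\mu$.
\item Let $\Omega=B_R$, $r<R$, and let $u\ge0$ be $p$-superharmonic in $\Omega$. Then $u=u_\mu$ a.e.\ in $B_r$ for some nonnegative $\mu\in\MM_b(\Omega)$ which agrees on $B_r$ with the Riesz measure of $u$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \cite{KKT}, the $p$-superharmonic functions with a given Riesz measure are exactly the local renormalized solutions with that datum, up to the choice of a version. This gives (i). For (ii), let $\tilde u$ be the balayage of $u$ on $B_r$ relative to $\Omega$. It is $p$-superharmonic, equals $u$ in $B_r$, is $p$-harmonic in $\Omega\setminus\bar B_r$ and tends to zero on $\partial\Omega$ (see \cite[Chapter 8]{HKM}). Thus its Riesz measure $\mu$ has compact support. Since $\tilde u$ is a local renormalized solution in $\Omega$ and a weak solution with zero boundary values near $\partial\Omega$, a partition of unity shows that $\tilde u=u_\mu$.
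\end{proof}

The next lemma is the estimate of Boccardo and Gallou\"et \cite{BG}, carried out on spheres. Set
\[
\chi_*=\frac{n-1}{n-1-p},\qquad \gamma_*=\frac{(p-1)(n-1)}{n-2}\qquad\mbox{if }p<n-1,
\]
and $\chi_*=\infty$, $\gamma_*=p$ if $p\ge n-1$. In both cases $\gamma_*/(p-\gamma_*)=(p-1)\chi_*$.

\begin{lemma}
\label{lem2.4}
Let $B_2\subset\Omega$, $0<\alpha<(p-1)\chi_*$ and $0<\gamma<\gamma_*$. Suppose that $z\in W^{1,p}_0(\Omega)\cap C^1(\Omega)$ and $\int_\Omega|\nabla T_k(z)|^p\,dx\le k$ for all $k>0$. Then
\[
\int_{S_\rho}(|z|^\alpha+|\nabla z|^\gamma)\,d\sigma\le C(n,p,\alpha,\gamma)
\]
for all $\rho\in(1,2)$ outside a set of measure at most $1/8$.
\end{lemma}
\begin{proof}
Choose $\chi\in(1,\chi_*)$ and $\varepsilon>0$ so that
\[
(p-1-\varepsilon)\chi\ge\max\{\alpha,(1+\varepsilon)\gamma/(p-\gamma)\},
\]
and put $y=(1+|z|)^{(p-1-\varepsilon)/p}$. Summing the hypothesis over dyadic levels we get
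\[
\int_{B_2}|\nabla y|^p\,dx\le\int_{B_2}|\nabla z|^p(1+|z|)^{-1-\varepsilon}\,dx\le C.
\]
By the Sobolev inequality in $\BR^n$, $|\{|z|>k\}|\le Ck^{-n(p-1)/(n-p)}$, so $\int_{B_2}y^p\,dx\le C$ as well. Hence $\int_{S_\rho}(y^p+|\nabla y|^p)\,d\sigma\le C$ outside a set of radii of measure $1/8$. For such radii the Sobolev inequality on $S_\rho$ gives $\int_{S_\rho}y^{p\chi}\,d\sigma\le C$. It remains to note that $|z|^\alpha\le y^{p\chi}$ and, by Young's inequality,
\[
|\nabla z|^\gamma\le|\nabla z|^p(1+|z|)^{-1-\varepsilon}+(1+|z|)^{(1+\varepsilon)\gamma/(p-\gamma)}\le C|\nabla y|^p+y^{p\chi}.\qedhere
\]
\end{proof}

The positive results rest on the following estimate for smooth data. Recall that $u_f\in C^1(\Omega)$ if $f\in C_c^\infty(\Omega)$ (see \cite{To2}).

\begin{lemma}
\label{lem2.5}
Let $B_2\subset\Omega$, and let $f,g\in C_c^\infty(\Omega)$ satisfy $f\le g$ in $B_2$. Assume either {\rm(\ref{A})}, or {\rm(\ref{B})} and $g\ge0$. There is $\varepsilon_0=\varepsilon_0(n,p)\in(0,1)$ with the following property. If $\|f\|_{L^1}+\|g\|_{L^1}\le\varepsilon_0$ and $u_f-u_g\le1$ in $B_2$, then $u_f-u_g\le1/2$ in $B_1$.
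\end{lemma}
\begin{proof}
Put $u=u_f$, $v=u_g$, $w=u-v$, $F=A(\nabla u)-A(\nabla v)$ and $E=F\cdot\nabla w$. All constants depend only on $n$ and $p$. We choose exponents $\alpha,\gamma$ admissible in Lemma \ref{lem2.4}, numbers $\chi>1$ and $\tau\ge0$, and a weight $\Theta$, according to three cases.
\begin{enumerate}[\rm(I)]
\item Suppose that $p\le2$ and (\ref{A}) holds. We take $\gamma\ge2-p$ with $(2-p)/\gamma<2/(n-1)$. For $p<n-1$ this is possible because $p>2-2/n$, and otherwise any $\gamma$ close to $p$ will do. Define $q\in[1,2]$ by $1/q=1/2+(2-p)/(2\gamma)$, and take $\chi>1$ with $1/(2\chi)\ge1/q-1/(n-1)$. Put $\Theta=1$ and $\tau=0$.
\item Suppose that $p>2$ and (\ref{A}) holds. Then $1/\chi_*+(p-2)/\gamma_*<1$, so we can take $\chi<\chi_*$ and $\gamma$ with $1/\chi+(p-2)/\gamma<1$. Put $\Theta=1+|\nabla v|^{p-2}$ and $\tau=(p-2)/\gamma$.
\item Suppose that (\ref{B}) holds and $g\ge0$, so that $v\ge0$. Then $1/\chi_*+(p-2)/((p-1)\chi_*)<1$, so we can take $\chi<\chi_*$ and $\alpha$ with $1/\chi+(p-2)/\alpha<1$. Put $\Theta=(1+v)^{p-2}$ and $\tau=(p-2)/\alpha$.
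\end{enumerate}
In each case $\chi(1-\tau)>1$.

Let $k>0$ and $\phi=(w-k)^+$, so that $0\le\phi\le1$ in $B_2$. Let $\eta$ be Lipschitz, $0\le\eta\le1$, and $\eta=0$ outside $B_2$. We claim that
\begin{equation}
\label{eq2.3}
X:=\int_{\{w>k\}}\eta^pE\,dx\le C\int_{\{w>k\}}\Theta|\nabla\eta|^p\,dx
+C\int_{\{w>k\}}\Theta|\nabla\eta|^2\,dx.
\end{equation}
Testing the difference of the two equations with $\eta^p\phi$ gives
\[
X\le p\int\eta^{p-1}\phi|F||\nabla\eta|\,dx.
\]
If $p\le2$, then $|F|^{p'}\le CE$ by (\ref{eq2.1}) and (\ref{eq2.2}), and Young's inequality yields (\ref{eq2.3}). If $p>2$, then $|F|\le C(|\nabla v|^{p-2}|\nabla w|+|\nabla w|^{p-1})$, and Young's inequality yields
\begin{equation}
\label{eq2.4}
X\le C\int\phi^p|\nabla\eta|^p\,dx+C\int\eta^{p-2}|\nabla v|^{p-2}\phi^2|\nabla\eta|^2\,dx.
\end{equation}
This proves the claim in case (II). In case (III), set
\[
H=\int\eta^p\phi^2\frac{|\nabla v|^p}{(1+v)^2}\,dx,\qquad
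K=\int\phi^2(1+v)^{p-2}|\nabla\eta|^p\,dx.
\]
We test the inequality $-\Delta_pv\ge0$ with $\eta^p\phi^2/(1+v)$. Since $|\nabla v|^{p-2}|\nabla w|^2\le CE$, we obtain
\[
H\le\int\frac{|\nabla v|^{p-1}}{1+v}\big(2\eta^p\phi|\nabla\phi|+p\eta^{p-1}\phi^2|\nabla\eta|\big)\,dx
\le CH^{1/2}X^{1/2}+pH^{1/p'}K^{1/p}.
\]
Thus $H\le C(X+K)$. By H\"older's inequality the last integral in (\ref{eq2.4}) is at most $H^{1-2/p}K^{2/p}$. Therefore $X\le CK+C(X+K)^{1-2/p}K^{2/p}$, which gives $X\le CK$ and completes the proof of (\ref{eq2.3}).

Testing with truncations we get
\begin{equation}
\label{eq2.5}
\int_\Omega\big(|\nabla T_k(u)|^p+|\nabla T_k(v)|^p\big)\,dx\le\varepsilon_0k,\qquad
\int_{\{|w|\le k\}}E\,dx\le\varepsilon_0k.
\end{equation}
In particular, $|\{w>1/4\}|\le C\varepsilon_0^{n/(n-p)}$. By this and Lemma \ref{lem2.4}, for small $\varepsilon_0$ there is a set $\RR\subset(1,2)$ with $|\RR|\ge1/2$ such that for $\rho\in\RR$,
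\begin{equation}
\label{eq2.6}
\int_{S_\rho}\big(|v|^\alpha+|\nabla u|^\gamma+|\nabla v|^\gamma\big)\,d\sigma\le C,\qquad
\sigma(S_\rho\cap\{w>1/4\})\le\tfrac12\sigma(S_\rho).
\end{equation}
Choose $2=r_0>r_1>\dots>1$ with $|\RR\cap(r_{j+1},r_j)|=2^{-j-2}$, and set
\[
k_j=\tfrac12-2^{-j-2},\qquad \phi_j=(w-k_j)^+,\qquad Y_j=\int_{B_{r_j}\cap\{w>k_j\}}E\,dx.
\]
By Chebyshev's inequality there is $\RR_j\subset\RR\cap(r_{j+1},r_j)$ with $|\RR_j|\ge2^{-j-3}$ such that
\[
\int_{S_\rho\cap\{w>k_j\}}E\,d\sigma\le2^{j+3}Y_j,\qquad\rho\in\RR_j.
\]

Let $\rho\in\RR_j$. The function $\phi_j$ vanishes on half of $S_\rho$, so the Sobolev--Poincar\'e inequality on $S_\rho$ applies to it. In cases (II) and (III) we get
\[
\|\phi_j\|^p_{L^{p\chi}(S_\rho)}\le C\int_{S_\rho}|\nabla\phi_j|^p\,d\sigma\le C2^jY_j.
\]
In case (I) we have $|\nabla w|^2\le CE(|\nabla u|+|\nabla v|)^{2-p}$, so by H\"older's inequality and (\ref{eq2.6}),
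\[
\|\phi_j\|^2_{L^{2\chi}(S_\rho)}\le C\|\nabla\phi_j\|^2_{L^q(S_\rho)}\le C2^jY_j.
\]
Since $\phi_j\ge2^{-j-3}$ on $\{w>k_{j+1}\}$, in all cases $\sigma(S_\rho\cap\{w>k_{j+1}\})\le C^{j+1}Y_j^\chi$. Using H\"older's inequality and (\ref{eq2.6}) once more, we find that
\[
\int_{S_\rho\cap\{w>k_{j+1}\}}\Theta\,d\sigma\le C^{j+1}Y_j^{\chi(1-\tau)},\qquad\rho\in\RR_j.
\]

We now apply (\ref{eq2.3}) with $k=k_{j+1}$ and $\eta(x)=|\RR_j\cap(|x|,\infty)|/|\RR_j|$. This function equals $1$ on $B_{r_{j+1}}$, and $|\nabla\eta(x)|\le2^{j+3}\mathbf 1_{\RR_j}(|x|)$ a.e. Hence
\[
Y_{j+1}\le C^{j+1}Y_j^{\chi(1-\tau)}.
\]
By (\ref{eq2.5}), $Y_0\le\varepsilon_0$. As $\chi(1-\tau)>1$, it follows that $Y_j\to0$ if $\varepsilon_0$ is small. Thus $(w-1/2)^+$ is constant in $B_1$. The constant is zero because $|\{w>1/4\}|<|B_1|$ for small $\varepsilon_0$.
\end{proof}

The device of placing the gradient of the cutoff function on well chosen spheres is taken from the work of Bella and Sch\"affner \cite{BS1,BS2} on nonuniformly elliptic equations, and cases (I) and (II) follow their method. In case (III) we add the bound on $H$, a Hardy inequality of the usual supersolution type. It replaces the weight $|\nabla v|^{p-2}$ by $(1+v)^{p-2}$, which has better integrability.

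\begin{theorem}
\label{th2.6}
Let $B_{2R}\subset\Omega$, and let $\mu,\nu\in\MM_b(\Omega)$ satisfy $\mu\le\nu$ on $B_{2R}$. Assume either {\rm(\ref{A})}, or {\rm(\ref{B})} and $\nu\ge0$. Then
\begin{equation}
\label{eq2.7}
u_\mu-u_\nu\le C(n,p)\Big(\frac{\|\mu\|+\|\nu\|}{R^{n-p}}\Big)^{1/(p-1)}\quad\mbox{a.e.\ in }B_R.
\end{equation}
In particular, under {\rm(\ref{A})}, if $\mu=\nu$ on an open set $D\subset\Omega$, then $u_\mu-u_\nu\in L^\infty_{loc}(D)$.
\end{theorem}
\begin{proof}
Put $\Lambda=\|\mu\|+\|\nu\|$, which we may assume to be positive. We restrict both measures to large compact sets and then mollify them. By Proposition \ref{prop2.2}(i), it is enough to prove (\ref{eq2.7}) for $w=u_f-u_g$, where $f,g\in C_c^\infty(\Omega)$, $\|f\|_{L^1}+\|g\|_{L^1}\le\Lambda$, $f\le g$ in $B_{3R/2}$, and $g\ge0$ if $\nu\ge0$.

Let $R\le r<r'\le3R/2$, $\varrho=(r'-r)/2$, $x\in B_r$ and
\[
M=\sup_{B_{r'}}w^++(\Lambda\varrho^{p-n}/\varepsilon_0)^{1/(p-1)}.
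\]
The functions $u_f(x+\varrho\,\cdot)/M$ and $u_g(x+\varrho\,\cdot)/M$ satisfy the assumptions of Lemma \ref{lem2.5}, whose constant does not depend on the domain. Hence $w(x)\le M/2$, that is,
\[
\sup_{B_r}w^+\le\frac12\sup_{B_{r'}}w^++C\Lambda^{1/(p-1)}(r'-r)^{-(n-p)/(p-1)}.
\]
Since $w$ is bounded in $B_{3R/2}$, the standard iteration lemma \cite[Lemma 6.1]{Gi} absorbs the first term on the right and gives (\ref{eq2.7}).
\end{proof}

\begin{theorem}
\label{th2.7}
Assume {\rm(\ref{A})} or {\rm(\ref{B})}; this covers every $p\in[2,n)$ if $n\le9$. If $u$ and $v$ are $p$-superharmonic in $\Omega$ and have the same Riesz measure, then $u-v\in L^\infty_{loc}(\Omega)$. If $p\ge2$, then also $u-v\in W^{1,p}_{loc}(\Omega)$. In particular, these conclusions hold for the remainder $h$ in {\rm(\ref{eq1.2})}.
\end{theorem}
\begin{proof}
The assertion is local, and $u,v$ are locally bounded below. By Proposition \ref{prop2.3}(ii), after adding constants we may assume that $u=u_\mu$ and $v=u_\nu$ in a ball on which the nonnegative measures $\mu$ and $\nu$ agree. Theorem \ref{th2.6}, applied to $(\mu,\nu)$ and to $(\nu,\mu)$, gives local boundedness.

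If $p\ge2$, then for smooth data $\int|\nabla T_k(u_f-u_g)|^p\,dx\le Ck\|f-g\|_{L^1}$. By Proposition \ref{prop2.2}(i), all truncations of $u_\mu-u_\nu$ therefore belong to $W^{1,p}$, which proves the second assertion. The third follows from Proposition \ref{prop2.3}(i). Finally, for $n=9$ the second inequality in (\ref{B}) reads $2p^2-11p+16>0$. This is true for all $p$, and it implies the inequality for $n<9$ and $p>2$.
\end{proof}

We turn to the counterexamples. For small increments, the difference of two solutions diffuses with conductivity of order $|\nabla u_\mu|^{p-2}$. We construct thin tubes which conduct well along their axis and are almost insulated from their surroundings. They carry large values of the difference into the region where the measures agree. Cylindrical layers of high and low conductivity were used in a similar way in \cite{FSS,BS2}. There the coefficient can be chosen freely, whereas here it has to come from the gradient of a potential.

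From now on $\Omega=B_4$, $m=n-1$, $x=(x',t)\in\BR^m\times\BR$ and $D=\Omega\cap\{t>0\}$. We denote by $B'_\rho$ the ball of radius $\rho$ in $\BR^m$, and by $e$ the last coordinate vector of $\BR^m$.

\begin{lemma}
\label{lem2.8}
Let $\mu\in\MM_b(\Omega)$ and suppose that $u_\mu(x',t)=V(x')$ a.e.\ in $B'_1\times(-2,2)$. Let $q>1$ and $C_0>0$. Suppose that for each $j\ge1$ there are $\kappa_j>0$, a ball $P_j\subset B'_1$, and a Lipschitz function $\varphi_j\ge0$ with compact support in $B'_1$, such that $\varphi_j=1$ on $P_j$, $V$ is Lipschitz near $\supp\varphi_j$, and
\begin{gather}
\label{T1}
\Psi(|\nabla V|,b)\ge\kappa_jb^q\quad\mbox{a.e.\ in }P_j,\mbox{ for all }b\ge0,\\
\label{T2}
\int_{B'_1}\Psi\big(|\nabla V|,j(\varphi_j+|\nabla\varphi_j|)\big)\,dx'\le C_0j^q\kappa_j|P_j|,\\
\label{T3}
\sum_{j\ge1}j^{q-1}\kappa_j|P_j|<\infty.
\end{gather}
Then there is a nonnegative $f\in L^1(\Omega)$, vanishing in $D$, such that $u_{\mu+f}-u_\mu\notin L^\infty_{loc}(D)$.
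\end{lemma}
\begin{proof}
Fix $j$ and take $k>\sup_{\supp\varphi_j}|V|$. Put $v_k=T_k(u_\mu)$, $\mu_k=-\Delta_pv_k$ and
\[
\psi(x',t)=j\varphi_j(x')\min\{1,(2-|t|)^+\}.
\]
By (\ref{eq2.1}) and (\ref{T2}), $\int_\Omega{\cal B}(\nabla v_k,\nabla\psi)\,dx\le C_1j^q\kappa_j|P_j|$ with $C_1=C_1(p,C_0)$. For $\delta\in(0,1/2)$ to be chosen below, set
\[
a_j=2C_1j^{q-1}\kappa_j|P_j|,\qquad f_j=\frac{a_j}{\delta|P_j|}\mathbf 1_{P_j\times(-\delta,0)},\qquad w_k=u_{\mu_k+f_j}-v_k.
\]
Let $I_k^-$ and $I_k^+$ be the mean values of $w_k$ over $P_j\times(-\delta,0)$ and $P_j\times(\delta,2\delta)$.

Since $\mu_k+f_j\in W^{-1,p'}(\Omega)$, the function $w_k$ minimizes
\[
J(w)=\int_\Omega{\cal B}(\nabla v_k,\nabla w)\,dx-\int_\Omega f_jw\,dx
\]
over $W^{1,p}_0(\Omega)$. Hence $-a_jI_k^-\le J(w_k)\le J(\psi)\le-ja_j/2$, so $I_k^-\ge j/2$. Testing the Euler equation with $w_k$ and using (\ref{eq2.1}) and (\ref{T1}), we get, for $Z_j=P_j\times(-1,1)$,
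\begin{equation}
\label{eq2.11}
\frac1{|P_j|}\int_{Z_j}|\nabla w_k|^q\,dx\le\frac{Ca_jI_k^-}{\kappa_j|P_j|}\le Cj^{q-1}I_k^-\le C_2(I_k^-)^q,
\end{equation}
where $C_2=C_2(p,q,C_0)$. Consequently,
\[
|I_k^+-I_k^-|\le\frac1{|P_j|}\int_{P_j}\int_{-\delta}^{2\delta}|\partial_tw_k|\,dt\,dx'\le(3\delta)^{1-1/q}C_2^{1/q}I_k^-.
\]
We fix $\delta$, independently of $j$ and $k$, so that the last expression is at most $I_k^-/2$. Then $I_k^+\ge j/4$.

By Proposition \ref{prop2.2}(ii), $w_k\to u_{\mu+f_j}-u_\mu$ a.e.\ along a subsequence. By (\ref{eq2.11}) and Poincar\'e's inequality, $\|w_k-I_k^-\|_{L^q(Z_j)}\le C(j)(I_k^-)^{1/q}$. If $I_k^-$ tended to infinity along a further subsequence, we would have $w_k/I_k^-\to1$ in $L^q(Z_j)$, contrary to the a.e.\ convergence of $w_k$ to a finite limit. So the subsequence $w_k$ is bounded in $L^q(Z_j)$ and converges in $L^1(Z_j)$. The mean value of $u_{\mu+f_j}-u_\mu$ over $P_j\times(\delta,2\delta)$ is therefore at least $j/4$.

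By (\ref{T3}), $f=\sum_jf_j$ is integrable, and $u_{\mu+f}\ge u_{\mu+f_j}$ by Proposition \ref{prop2.2}(iii). Thus $u_{\mu+f}-u_\mu$ is unbounded on $B'_1\times(\delta,2\delta)$.
\end{proof}

For nonnegative measures and $p>2$ we also need a singular subsolution in a cone slightly narrower than a half-space. Separable solutions in cones are classical (see, e.g., \cite{To1}); the point here is the explicit exponent.

\begin{lemma}
\label{lem2.9}
Let $2<p<m$ and $\beta>(m-1)/(p-1)$. There are $\delta,\varepsilon\in(0,1)$ such that the function
\[
Z(y)=|y|^{-\beta}\vartheta(\omega),\qquad \omega=\frac{y\cdot e}{|y|},\qquad
\vartheta(\omega)=(\omega-\varepsilon)+\frac\delta2(\omega-\varepsilon)^2,
\]
satisfies $\Delta_pZ\ge0$ in the cone $\{\omega>\varepsilon\}\subset\BR^m$.
\end{lemma}
\begin{proof}
Put $b=(\beta+1)(p-1)$ and $Q=\beta^2\vartheta^2+(1-\omega^2)\vartheta'^2$. The assumptions give $\beta>1$ and $\beta(b-m+1)=m-1+\tau$ with $\tau>0$. A computation in polar coordinates shows that $|y|^{b+1}Q^{1-p/2}\Delta_pZ$ equals
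\begin{align*}
&\tau\vartheta+(m-1)(\vartheta-\omega\vartheta')+(1-\omega^2)\vartheta''\\
&\qquad+(p-2)\frac{(1-\omega^2)\vartheta'^2}{Q}\big(\beta^2\vartheta-\omega\vartheta'+(1-\omega^2)\vartheta''\big).
\end{align*}
Write $s=\omega-\varepsilon\in(0,1)$. We have $\vartheta\ge s$, $\vartheta''=\delta$, $\vartheta-\omega\vartheta'\ge-2\varepsilon-\delta s/2$ and $0\le(1-\omega^2)\vartheta'^2/Q\le1$. Hence the above expression is at least
\[
\tau s+\delta(1-\omega^2)-(m+p)(2\varepsilon+\delta s/2).
\]
Take $\delta=\min\{1/2,\tau/(m+p)\}$ and $\varepsilon=\delta/(4(m+p))$. The last quantity is then at least $\delta(s+1-\omega^2)-\delta/2\ge\delta(1-\varepsilon)-\delta/2>0$.
\end{proof}

\begin{theorem}
\label{th2.10}
\begin{enumerate}[\rm(i)]
\item If $(n-2)(p-2)>p(p-1)$, then there are $\mu,\nu\in L^1(\Omega)$ which agree in $D$ and for which $u_\nu-u_\mu\notin L^\infty_{loc}(D)$.
\item If $p<2-2/n$, or if {\rm(\ref{C})} holds, then there are two nonnegative $p$-superharmonic functions in $D$ with the same finite Riesz measure whose difference is not locally bounded. They are restrictions to $D$ of potentials of nonnegative measures on $\Omega$.
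\end{enumerate}
\end{theorem}
\begin{proof}
In each case we verify the assumptions of Lemma \ref{lem2.8}. Note that $p<m$ throughout. Let $y_j=2^{-j}e$. We will choose $\ell_j<2^{-j-4}$, so the balls $y_j+B'_{3\ell_j}$ are disjoint subsets of $B'_1$. Dropping the index $j$ from $\ell,G,U,\varphi$ and $P$, we will have
\begin{equation}
\label{eq2.12}
V(y_j+\ell x)=G\ell\,U(x),\quad \varphi_j(y_j+\ell x)=\varphi(x)\quad\mbox{for }x\in B'_3,\qquad P_j=y_j+\ell P,
\end{equation}
where $\supp\varphi\subset\bar B'_2$ and the radius of $P$ does not depend on $j$. The left-hand side of (\ref{T2}) then equals
\[
L_j=\ell^m\int_{B'_2}\Psi\big(G|\nabla U|,j(\varphi+\ell^{-1}|\nabla\varphi|)\big)\,dx.
\]
Below, $c$ and $C$ are positive constants independent of $j$ and $\ell$.

\medskip\noindent
{\em Signed data.} Assume that $(n-2)(p-2)>p(p-1)$, so that $p>2$. Fix a nonzero $U\in C_c^\infty(B'_1)$, a ball $P$ on which $|\nabla U|\ge c$, and a nonnegative $\varphi\in C_c^\infty(B'_2)$ equal to $1$ on $B'_1$. Put $G=j\ell^{-p/(p-2)}$. Define $V$ by (\ref{eq2.12}), and by zero elsewhere.

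Take $\zeta\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. The function $V(x')\zeta(t)$ is a sum of smooth functions $v_j$ with disjoint compact supports in $\Omega$, and
\[
\|\Delta_pv_j\|_{L^1}\le CG^{p-1}\ell^{m-1}=Cj^{p-1}\ell^{\,n-2-p(p-1)/(p-2)}.
\]
The exponent of $\ell$ is positive, so we can choose $\ell$ with $G^{p-1}\ell^{m-1}\le2^{-j}$. Then $\mu=-\sum_j\Delta_pv_j\in L^1(\Omega)$, and $u_\mu=V\zeta$ by Proposition \ref{prop2.2}(i).

Condition (\ref{T1}) holds with $q=2$ and $\kappa_j=cG^{p-2}$. By (\ref{eq2.2}) and the choice of $G$,
\[
L_j\le Cj^2G^{p-2}\ell^m+Cj^p\ell^{m-p}\le Cj^2G^{p-2}\ell^m,
\]
which is (\ref{T2}). Finally, $jG^{p-2}\ell^m\le G^{p-1}\ell^{m-1}\le2^{-j}$ gives (\ref{T3}). This proves (i).

\medskip\noindent
{\em Nonnegative data: the common construction.} Let $V_0$ be the $p$-superharmonic potential of $\sum_j2^{-j}\delta_{y_j}$ in $B'_4\subset\BR^m$. It is $p$-harmonic in a punctured neighbourhood of each $y_j$. Put $\beta_*=(m-p)/(p-1)$. By the description of isolated singularities in \cite{Se} and \cite[Theorem 1.1]{KV}, there is $b_j>0$ such that, with $G=b_j\ell^{-(m-1)/(p-1)}$,
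\[
W(x):=\frac{V_0(y_j+\ell x)}{G\ell}\longrightarrow|x|^{-\beta_*}\quad\mbox{in }C^1_{loc}(\BR^m\setminus\{0\})\mbox{ as }\ell\to0.
\]
For small $\ell$ we thus have $W<1$ and $|\nabla W|\ge c$ for $3/2\le|x|\le3$. By the minimum principle, also $W>1$ in $\bar B'_{1/2}$.

We will construct a Lipschitz $p$-superharmonic function $U$ in $B'_3$ such that $0\le U\le W$, with $U=W$ for $|x|\ge3/2$. Replacing $V_0$ according to (\ref{eq2.12}) in the first $N$ balls gives a decreasing sequence of nonnegative $p$-superharmonic functions. Its limit $V$ is a.e.\ equal to a $p$-superharmonic function (see \cite[Chapters 7 and 8]{HKM}). The same is then true of $(x',t)\mapsto V(x')$ in $\Omega$. By Proposition \ref{prop2.3}(ii), this function equals $u_\mu$ in $B_3$ for some $\mu\ge0$. In view of Lemma \ref{lem2.8} and Proposition \ref{prop2.3}(i), it remains to choose $U,\varphi,P$ and $\ell$ so that (\ref{T1})--(\ref{T3}) hold.

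\medskip\noindent
{\em The case $p<2-2/n$.} Take $U=\min\{W,1\}$, $P=B'_{1/2}$, and a nonnegative $\varphi\in C_c^\infty(B'_2)$ equal to $1$ on $B'_{3/2}$. Since $\nabla U=0$ in $P$, (\ref{T1}) holds with $q=p$ and $\kappa_j=1$. By (\ref{eq2.2}),
\[
L_j\le Cj^p\ell^m+Cj^2G^{p-2}\ell^{m-2}.
\]
The assumption on $p$ is equivalent to $(m-1)/(p-1)>2/(2-p)$. Hence $G\ge j\ell^{-2/(2-p)}$ for small $\ell$, and then $L_j\le Cj^p\ell^m$, which is (\ref{T2}). Condition (\ref{T3}) holds because $\ell_j<2^{-j}$.

\medskip\noindent
{\em The case} (\ref{C}). Here we make a shallow dent in the plateau of $\min\{W,1\}$, which meets the slope only through a very small opening. For $\lambda_0=(m+p-2)/(p-1)$ we have
\[
m-2-\lambda_0(p-2)=\frac{n-2-(p-1)^2}{p-1}.
\]
By (\ref{C}) we can therefore fix $\lambda>\lambda_0$ such that
\begin{equation}
\label{eq2.13}
s:=m-2-\lambda(p-2)>0,\qquad\frac{m-1}{p-1}>\frac{p}{p-2}+\frac{2\lambda}{s}.
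\end{equation}
Let $Z,\vartheta,\varepsilon$ be given by Lemma \ref{lem2.9} with $\beta=\lambda-1$. We extend $Z$ by zero outside the cone and put $r=\ell^{2/s}$.

The gradient of $|x|^{-\beta_*}$ at $-e$ is $\beta_*e$. Hence there is $\theta\in(0,1/20)$, independent of $j$, with the following property. For small $\ell$ there is a point $z_0$ with $|z_0+e|<\theta$ such that $W(z_0)=1$ and $|\nabla W-\beta_*e|\le\varepsilon\beta_*/8$ in $z_0+B'_{4\theta}$. We use the coordinate $y=x-z_0+re$ and write $\omega=y\cdot e/|y|$. For $r<\theta$ and $|y|\le2\theta$,
\[
|W-1-\beta_*(y\cdot e-r)|\le\varepsilon\beta_*(|y|+r)/8.
\]
With $N_0=8/\varepsilon$, this gives
\begin{align}
\label{eq2.14}
&W\le1-\beta_*r/4&&\mbox{if }|y|\le r/2,\\
\label{eq2.15}
&W\ge1&&\mbox{if }N_0r\le|y|\le2\theta\mbox{ and }\omega\ge\varepsilon/2.
\end{align}
Set
\[
H(y)=c_0r^\lambda\big(Z(y)-\vartheta(1)\theta^{-\beta}\big)^+,\qquad c_0=\beta_*4^{-\lambda}/\vartheta(1).
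\]
By Lemma \ref{lem2.9}, $H$ is $p$-subharmonic in $\{y\ne0\}$. It vanishes unless $|y|<\theta$ and $\omega>\varepsilon$, and $H\le\beta_*r/4$ for $|y|\ge r/4$. We define
\[
U=W\quad\mbox{if }|y|<r/2,\qquad U=\min\{W,1-H\}\quad\mbox{if }|y|>r/4.
\]
By (\ref{eq2.14}), the two formulas agree where both apply. So $U$ is $p$-superharmonic in $B'_3$. It equals $1$ near the pole $x=0$, and for small $r$ it has all the properties required above.

Since $Z(\theta e/2)=2^\beta\vartheta(1)\theta^{-\beta}$, there is a ball $P\subset\{|y|>\theta/4\}$ of fixed radius, centered at $y=\theta e/2$, on which $H>0$. By the homogeneity of $Z$,
\begin{equation}
\label{eq2.16}
|\nabla H|\le C(r/|y|)^\lambda\ \mbox{ a.e.},\qquad|\nabla H|\ge cr^\lambda\ \mbox{ in }P.
\end{equation}
Let $\varphi=\eta_1(|y|/r)\,\eta_2(|y|)\,\eta_3(\omega)$, where $\eta_i$ are fixed Lipschitz functions with values in $[0,1]$ such that
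\begin{itemize}
\item $\eta_1=0$ on $[0,N_0]$ and $\eta_1=1$ on $[2N_0,\infty)$;
\item $\eta_2=1$ on $[0,\theta]$ and $\eta_2=0$ on $[2\theta,\infty)$;
\item $\eta_3=0$ on $[-1,\varepsilon/2]$ and $\eta_3=1$ on $[\varepsilon,1]$.
\end{itemize}
Then $|\nabla\varphi|\le C/|y|$, and $\varphi=1$ on $P$ for small $r$. By (\ref{eq2.15}), $U=1-H$ on $\supp\varphi$. Moreover, $|\nabla H||\nabla\varphi|=0$ a.e.\ outside $\{N_0r\le|y|\le2N_0r\}$. Since $\lambda(p-2)<m$ and $p<m$, it follows from (\ref{eq2.16}) that
\begin{gather*}
\int|\nabla U|^{p-2}\varphi^2\,dx\le Cr^{\lambda(p-2)},\qquad
\int(\varphi+|\nabla\varphi|)^p\,dx\le C,\\
\int|\nabla U|^{p-2}|\nabla\varphi|^2\,dx\le Cr^{m-2}=C\ell^2r^{\lambda(p-2)}.
\end{gather*}
Thus (\ref{T1}) holds with $q=2$ and $\kappa_j=c(Gr^\lambda)^{p-2}$, and by (\ref{eq2.2}),
\[
L_j\le Cj^2(Gr^\lambda)^{p-2}\ell^m+Cj^p\ell^{m-p}.
\]
By (\ref{eq2.13}), $Gr^\lambda\ell^{p/(p-2)}\to\infty$ as $\ell\to0$. For small $\ell$ this quantity is at least $j$, and then (\ref{T2}) follows. Finally,
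\[
j\kappa_j|P_j|\le CjG^{p-2}\ell^m=Cjb_j^{p-2}\ell^{\,m-(m-1)(p-2)/(p-1)}\le2^{-j}
\]
for small $\ell$, which gives (\ref{T3}) and completes the proof of (ii).
\end{proof}

\end{document}
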